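\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\pee}{\mathbb P}
\newcommand{\Db}{\overline{\mathbb D}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\tb}{\bar\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title{{\bf A Lee--Yang theorem and correlation inequalities for bosonic particle systems with duality}}
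\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
Abstract: We prove a {\em bosonic counterpart} of the theorem of Borcea, Br\"and\'en and Liggett that symmetric exclusion preserves strongly Rayleigh measures. We define a class of {\em Bose stable} measures by the absence of complex zeros, and show that the harmonic process preserves it on every finite graph, for all spins, with or without reservoirs. Among the consistent dynamics that are reversible for negative binomial product measures, which include the symmetric inclusion process and the KMP model, the harmonic process is the {\em only} one with this property. As applications we obtain positive correlations under arbitrary external fields, and infinite divisibility and a central limit theorem for the number of particles in any set, also in the non-equilibrium steady state. The current has the statistics of independent bosonic channels. For the KMP model the correlation inequalities hold conditionally on the clocks and can fail after averaging over them, which answers a question of Giardin\`a, Redig and Vafayi.
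\end{quote}

\section{Introduction}

In \cite{bbl}, Proposition 5.1, Borcea, Br\"and\'en and Liggett prove that the symmetric exclusion process (SEP) preserves the strong Rayleigh property: if the generating polynomial of the initial law has no zero with all variables in the upper half-plane, the same is true at every later time. This theorem of Lee--Yang type goes far beyond the earlier correlation inequalities of Liggett \cite{ligg} and Andjel \cite{andjel}. It gives negative correlations under every external field. It also shows that the number of particles in any set is a sum of independent Bernoulli variables, from which central limit theorems follow on arbitrary graphs \cite{ligg09,vdb}.

Giardin\`a, Redig and Vafayi \cite{grv} began the corresponding theory for bosons, that is, for systems with $SU(1,1)$ symmetry whose equilibrium measures are products of negative binomial or Gamma laws. They reversed Liggett's inequality for the symmetric inclusion process (SIP) and deduced positive correlations. In their last remark they asked whether the Kipnis--Marchioro--Presutti (KMP) model \cite{kmp} preserves positive correlations too. To our knowledge, no bosonic version of the theorem of \cite{bbl} has been found. The generating functions are now negative powers of polynomials, or mixtures of these, and it is not clear what should replace the strong Rayleigh property, nor which dynamics should preserve it.

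In this paper we answer both points. We call a measure {\em Bose stable} if the polar derivatives of its generating function have no zeros in certain half-planes. The class contains the local stationary measures and the permanental measures, just as the strongly Rayleigh class contains the product and the determinantal ones. Our main result, Theorem \ref{main}, is that the {\em harmonic process} of Frassek, Giardin\`a and Kurchan \cite{fgk} preserves Bose stability. The graph, the spins and the reservoirs are arbitrary, and integrability plays no role. Theorem \ref{unique} is the converse: no other consistent dynamics that is reversible for the same equilibrium measures does so. At the level of the theory of \cite{bbl}, the bosonic partner of the SEP is therefore the harmonic process, and not the SIP.

The consequences mirror those known for the SEP. Covariances are non-negative under every external field. The number of particles in any set is a convolution of negative binomial laws, and satisfies a Berry--Esseen bound that does not depend on the graph. Both facts hold in the steady state of any network, with any number of reservoirs. The current between two regions obeys an exact formula of Levitov--Lesovik type \cite{ll}, which rules out dynamical phase transitions for this current. The method also covers the KMP model once its clocks are fixed.

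Previously, the steady state of the harmonic process was known explicitly on a chain; see \cite{cffgr} and the references there. On general graphs it was known to be a mixture of product measures \cite{grt}, following the discovery of a hidden temperature in the KMP model \cite{dfg}. We use this hidden temperature in Sections \ref{corr} and \ref{bdry}. Our proof decomposes the dynamics into splittings and mergings of sites, operations used for exchange models in \cite{rs}. Splitting plays the part that the Grace--Walsh--Szeg\H o theorem plays in \cite{bbl}. The analytic input, Lemma \ref{hull}, is a case of the convolution theory of starlike functions due to Ruscheweyh and Sheil-Small \cite{rss}, Suffridge \cite{suff} and Ruscheweyh \cite{rusch}; we give a short geometric proof. In one variable our functions are also those of the Markov--Krein transform, whose behaviour under convolution is studied in \cite{mp,mergny}.

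The plan is as follows. Section \ref{def} defines the harmonic process and the class of Bose stable measures. Section \ref{split} treats splitting and merging, and Section \ref{pres} proves the main theorem. Correlation inequalities and limit theorems are derived in Section \ref{corr}, and the KMP model is discussed in Section \ref{kmpsec}. Section \ref{uniq} contains the converse theorem, which covers the SIP. Reservoirs, the steady state and the current are the subject of Section \ref{bdry}.

\section{Definition}\label{def}

Throughout, $V$ is a finite set and each site $x\in V$ carries a {\em spin} $\alpha_x>0$. We write $\alpha(A)=\sum_{x\in A}\alpha_x$, $(a)_n=a(a+1)\cdots(a+n-1)$, $w_x(n)=(\alpha_x)_n/n!$ and $\partial_x=\partial/\partial u_x$.

Each model comes in a particle version, with $\eta\in\N^V$, and an energy version, with $\eta\in[0,\infty)^V$. The generating function of a probability measure $\mu$ is, respectively,
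\[
G_\mu(u)=\int\prod_{x}(1+u_x)^{\eta_x}\,\mu(d\eta),\qquad
G_\mu(u)=\int e^{\sum_xu_x\eta_x}\,\mu(d\eta).
\]
With this convention the two versions obey the same formulas, and we treat them together. For $\theta\in[0,\infty)^V$, the {\em local stationary measure} $\nu_\theta$ is the product of negative binomial, or Gamma, laws with
\[
G_{\nu_\theta}(u)=\prod_x(1-\theta_xu_x)^{-\alpha_x}.
\]
For $\xi\in\N^V$ we put $K_\mu(\xi)=\partial^\xi G_\mu(0)/\prod_x(\alpha_x)_{\xi_x}$. These are the duality moments of \cite{grv}, where $m=2\alpha_x$. In particular $K_{\nu_\theta}(\xi)=\prod_x\theta_x^{\xi_x}$.

\subsection{The harmonic process}

Let $c_{xy}\ge0$, $x\ne y$, be rates with
\begin{equation}\label{bal}
\sum_yc_{xy}=\sum_yc_{yx}\qquad\text{for all }x\in V.
\end{equation}
Symmetric rates are the main example. Put $m_x(ds)=s^{-1}(1-s)^{\alpha_x-1}ds$ on $(0,1)$. In the harmonic process \cite{fgk,ffg}, a fraction $s$ of the content of $x$ is transferred to $y$ at rate $c_{xy}m_x(ds)$. For energies this means that $s\eta_x$ moves. For particles it means that each particle at $x$ moves independently with probability $s$, which gives the generator
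\begin{equation}\label{gen}
Lf(\eta)=\sum_{x,y}c_{xy}\sum_{k=1}^{\eta_x}\frac{w_x(\eta_x-k)}{k\,w_x(\eta_x)}
\big(f(\eta-k\delta_x+k\delta_y)-f(\eta)\big).
\end{equation}
In both versions a transfer replaces $u_x$ by $u_x+s(u_y-u_x)$ in the generating function. Let $\mu$ have all moments, and let $\mu_t$ be the law at time $t$. Then $G_t=G_{\mu_t}$ solves $\frac{d}{dt}G_t=\cA G_t$, where
\begin{equation}\label{A}
\cA G(u)=\sum_{x,y}c_{xy}\int_0^1\big[G(u+s(u_y-u_x)\delta_x)-G(u)\big]m_x(ds).
\end{equation}
We read this as an equation for the Taylor coefficients at $u=0$. Those of degree at most $n$ satisfy a closed finite linear system.

\subsection{Bose stable measures}

\begin{definition}
Let $\Omega\subset\C$ be an open disc or an open half-plane. A holomorphic function $G$ on $\Omega^V$ is {\em Bose stable on $\Omega$ with spins $\alpha$} if
\begin{equation}\label{polar}
\alpha_xG(u)+(u_x-v)\,\partial_xG(u)\ne0\qquad\text{for all }x\in V,\ u\in\Omega^V,\ v\in\Omega.
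\end{equation}
\end{definition}

If $G$ is affine in each variable and one formally takes $\alpha_x=-1$, then \eqref{polar} says that $G$ has no zeros in $\Omega^V$. This is the condition of \cite{bbl}.

For $u\in\Omega$ put
\[
C(u)=\{1/(\zeta-u):\ \zeta\in(\C\cup\{\infty\})\setminus\Omega\}.
\]
This is a closed disc. It contains $0$, and its points have modulus at most $1/{\rm dist}(u,\partial\Omega)$. Taking $v=u_x$ in \eqref{polar}, and then solving for $v$, we see that $G$ is Bose stable if and only if it has no zeros and
\begin{equation}\label{disc}
\partial_x\log G(u)\in\alpha_xC(u_x)\qquad\text{for all }x\in V,\ u\in\Omega^V.
\end{equation}
Since $C(u)$ is convex and contains $0$, spins may be increased, and they add when two functions are multiplied or two variables are set equal. A variable may also be fixed at a point of $\Omega$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item A holomorphic function $G$ is Bose stable on the unit disc $\mathbb D$ if and only if it has no zeros and $\re(\alpha_x+2u_x\partial_x\log G)\ge0$ on $\mathbb D^V$ for all $x$.
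\item Let $0\in\Omega$, and let $G_n$ be Bose stable on $\Omega$ with the same spins and $G_n(0)=1$. If the Taylor coefficients of $G_n$ at $0$ converge, then $G_n$ converges locally uniformly to a Bose stable function.
\end{enumerate}
\end{lemma}
\begin{proof}
1. If $\partial_x\log G=\alpha_x/(\zeta-u_x)$ with $|\zeta|\ge1$, the expression equals $\alpha_x(\zeta+u_x)/(\zeta-u_x)$, whose real part is non-negative. Conversely, fix the other variables. The Herglotz representation gives $\partial_x\log G=\alpha_x\int(\zeta-u_x)^{-1}\sigma(d\zeta)$ for a probability measure $\sigma$ on the unit circle, and \eqref{disc} follows by convexity.

2. By \eqref{disc} the functions $\log G_n$ are locally uniformly bounded. They converge by Montel's theorem, since the Taylor coefficients identify the limit, and \eqref{disc} is a closed condition.
\end{proof}

Fix $\tb>0$. For $0<\delta<\pi$ consider the half-plane
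\[
\Omega_\delta=\{u\in\C:\ \im(e^{-i\delta}(u-1/\tb))>0\}.
\]
It contains $(-\infty,1/\tb)$ and is disjoint from $[1/\tb,\infty)$.

\begin{definition}
A probability measure $\mu$ is {\em Bose stable}, written $\mu\in\cB(\alpha,\tb)$, if $G_\mu$ converges near $0$ and, for every $\delta$, extends to a Bose stable function on $\Omega_\delta$ with spins $\alpha$.
\end{definition}

The extensions agree where they overlap, by convexity. By \eqref{disc}, $\nu_\theta\in\cB(\alpha,\tb)$ whenever all $\theta_x\le\tb$. Further examples come from determinants.

\begin{lemma}\label{det}
Let $A_x$ be positive semidefinite matrices of rank at most $d$ with $\sum_xA_x\le\tb I$, and let $P(u)=\det(I-\sum_xu_xA_x)$. For $\kappa>0$, the function $P^{-\kappa}$ is Bose stable on every $\Omega_\delta$ with all spins equal to $\kappa d$.
\end{lemma}
\begin{proof}
If $P(u)=0$, a unit null vector $y$ gives $1/\tb=\sum_x(y^*A_xy/\tb)\,u_x$. So $1/\tb$ is a convex combination of the $u_x$ and $0$, which is impossible for $u\in\Omega_\delta^V$. Hence $\partial_x\log P^{-\kappa}$ is a sum of at most $d$ terms $\kappa/(\zeta-u_x)$ with $\zeta\notin\Omega_\delta$.
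\end{proof}

The case $d=1$ covers the permanental measures, such as squares of a Gaussian vector ($\kappa=1/2$) and occupation numbers of an ideal Bose gas ($\kappa=1$).

\section{Splitting and merging sites}\label{split}

\subsection{Circuits}

We use four operations on random configurations.
\begin{itemize}
\item[-] {\em Splitting.} A site of spin $a+b$ is replaced by two sites of spins $a$ and $b$. The first receives a fraction $B$ of the content, where $B$ is an independent ${\rm Beta}(a,b)$ variable, and the second receives the rest. Omitting the other variables, $G$ becomes
\[
TG(u_1,u_2)=\E\,G(Bu_1+(1-B)u_2).
\]
\item[-] {\em Merging.} Two sites are united, and their contents and spins are added. In $G$ the two variables are set equal.
\item[-] {\em Deleting} a site. Its variable is set to $0$.
\item[-] {\em Inserting} an independent site of spin $a$ and temperature $\theta\le\tb$. This multiplies $G$ by $(1-\theta u)^{-a}$, where $u$ is a new variable.
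\end{itemize}
A {\em circuit} is a finite deterministic sequence of these operations. By repeated splitting, a site can be cut into pieces of spins $a_1,\dots,a_k$ according to a ${\rm Dirichlet}(a_1,\dots,a_k)$ vector.

The identity
\[
\E\,(1-Bx-(1-B)y)^{-a-b}=(1-x)^{-a}(1-y)^{-b}
\]
shows that a circuit maps $\nu_\theta$ to a mixture $\E\,\nu_\Theta$. The {\em hidden temperatures} $\Theta$ \cite{dfg,grt} are computed along the circuit as follows. A splitting gives both new sites the old temperature. A merging replaces $\Theta_1,\Theta_2$ by $B\Theta_1+(1-B)\Theta_2$, with an independent ${\rm Beta}(a,b)$ variable $B$.

\subsection{The splitting theorem}

\begin{theorem}\label{gws}
If $G$ is Bose stable on $\Omega$, then so is $TG$, with spins $a$ and $b$ at the two new sites. Consequently, every circuit maps Bose stable measures to Bose stable measures with the same $\tb$.
\end{theorem}

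The proof rests on a lemma in one variable.

\begin{lemma}\label{hull}
Let $f$ and $F$ be holomorphic in a neighbourhood of $\Db$. Suppose that $f\ne0$ and $\re(a+b+2uf'/f)\ge0$ on $\Db$. Then $Tf$ has no zeros in $\Db^2$, and $T(Ff)/Tf$ maps $\Db^2$ into the convex hull of $F(\Db)$.
\end{lemma}
\begin{proof}
First let $u_1\ne u_2$ lie on the unit circle, and put
\[
W(u)=(1-u/u_2)^{a-1}(1-u/u_1)^{b-1}f(u).
\]
Parametrizing the chord from $u_2$ to $u_1$ gives
\begin{equation}\label{chord}
T(Ff)(u_1,u_2)=c\int_{u_2}^{u_1}F(u)W(u)\,du,
\end{equation}
where $c\ne0$ does not depend on $F$. We will move the contour to a curve along which $W\,du$ has constant argument.

Let $\Phi$ be a primitive of $W$. It is locally conformal at each point of $\Db\setminus\{u_1,u_2\}$. On the unit circle $\re\frac{u}{u-u_j}=\frac12$, so there
\[
\re\Big(1+u\frac{\Phi''}{\Phi'}\Big)=\frac{a+b}2+\re\Big(u\frac{f'}{f}\Big)\ge0 .
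\]
This says that the image of the circle has non-negative curvature towards the image of the disc. Hence every point of $\Db\setminus\{u_1,u_2\}$ has a neighbourhood in $\Db$ which $\Phi$ maps bijectively onto a {\em convex} set.

Equip $\Db$ with the length metric $|W(u)|\,|du|$. Since $a,b>0$, the points $u_1,u_2$ are at finite distance and the metric induces the usual topology. In a compact length space any two points are joined by a shortest path (\cite{bbi}, Section 2.5). Let $\gamma:[0,\ell]\to\Db$ be a shortest path from $u_2$ to $u_1$, parametrized by length. It meets $u_1,u_2$ only at its ends. Near each interior time, $\Phi\circ\gamma$ is a Euclidean shortest path in a convex set, and so it is straight. Therefore $(\Phi\circ\gamma)'$ equals a constant $e^{i\phi}$ on $(0,\ell)$. The function $FW$ has a primitive which is continuous on $\Db$, so \eqref{chord} becomes
\[
T(Ff)(u_1,u_2)=c\,e^{i\phi}\int_0^\ell F(\gamma(s))\,ds .
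\]
Thus $Tf(u_1,u_2)\ne0$, and $T(Ff)/Tf$ is an average of values of $F$. Both facts are trivial for $u_1=u_2$, so they hold on the whole torus $|u_1|=|u_2|=1$.

For $r\in[0,1]$, the function $f(r\,\cdot)$ satisfies the same hypotheses. So $Tf(rz,rz')\ne0$ whenever $|z|=|z'|=1$. By the argument principle, the number of zeros of $z\mapsto Tf(rz,rz')$ in $\Db$ is continuous in $r$, and it is $0$ at $r=0$. Hence $Tf\ne0$ for $|u_1|\le|u_2|\le1$, and by symmetry on all of $\Db^2$. The ratio $T(Ff)/Tf$ is then holomorphic near $\Db^2$. It is the Poisson integral of its values on the torus, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gws}]
Any finite subset of $\Omega$ lies in an open disc whose closure is contained in $\Omega$. Condition \eqref{polar} and the operator $T$ are invariant under a common affine change of all variables. So we may assume that $\Db\subset\Omega$, and it suffices to check the criterion of Lemma \ref{basic} for $TG$ on $\mathbb D$.

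Fix the variables that are not split, and let $f$ be $G$ as a function of the remaining one. By Lemma \ref{hull}, $TG$ has no zeros. If $y$ is a site that is not split, put $F=\alpha_y+2u_y\partial_y\log G$. Then
\[
\alpha_y+2u_y\partial_y\log TG=T(Ff)/Tf ,
\]
and this has non-negative real part by Lemma \ref{hull}.

It remains to treat the new variables, and by symmetry we consider only $u_1$. For $|v|=1$, $\beta>0$ and a zero-free function $h$, define
\[
R_{\beta,v}h(u)=\frac{u-v}{v}\Big(\beta+(u-v)\frac{h'(u)}{h(u)}\Big).
\]
With $z=u/v$ and $q=\beta+2uh'/h$, this equals $(\beta(z^2-1)+(z-1)^2q)/(2z)$. Hence
\begin{equation}\label{R}
\re R_{\beta,v}h(u)=-\tfrac12|u-v|^2\,\re\Big(\beta+2u\frac{h'(u)}{h(u)}\Big)\qquad\text{for }|u|=1.
\end{equation}
Let $|u_2|=1$ and $F=R_{a+b,u_2}f$. By \eqref{R} and the maximum principle, $\re F\le0$ on $\Db$. Integration by parts against the Beta density gives
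\[
\E\big[B(1-B)g'(B)+(a-(a+b)B)\,g(B)\big]=0.
\]
For $g(s)=f(u_2+s(u_1-u_2))$, this identity is equivalent to
\[
R_{a,u_2}\big[Tf(\cdot,u_2)\big](u_1)=\frac{T(Ff)}{Tf}(u_1,u_2).
\]
The right side has non-positive real part by Lemma \ref{hull}. By \eqref{R}, we get $\re(a+2u_1\partial_1\log Tf)\ge0$ at all points of the torus with $u_1\ne u_2$. Continuity and the maximum principle extend this to $\Db^2$.

Finally, merging, deleting and inserting preserve Bose stability on $\Omega_\delta$ by the remarks following \eqref{disc}, because $0\in\Omega_\delta$ and $1/\theta\notin\Omega_\delta$.
\end{proof}

\section{Bose stability of the harmonic process}\label{pres}

\begin{theorem}\label{main}
Let $V$ be finite, let the spins be arbitrary, and let the rates satisfy \eqref{bal}. If the harmonic process starts from $\mu\in\cB(\alpha,\tb)$, then $\mu_t\in\cB(\alpha,\tb)$ for all $t\ge0$.
\end{theorem}
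\begin{proof}
For small $\eps>0$ consider the following circuit. Split each site $x$ into pieces $(x,y)$ of spin $\eps c_{xy}$, for the $y$ with $c_{xy}>0$, and a remainder. Then, for each $y$, merge the remainder of $y$ with all the pieces $(x,y)$. By \eqref{bal}, the new spin of $y$ is again $\alpha_y$. On generating functions the circuit acts as
\[
\cC_\eps G(u)=\E\,G(\tilde u),\qquad \tilde u_x=u_x+\sum_yD_{xy}(u_y-u_x).
\]
Here the vectors $(D_{xy})_y$ are independent, with the Dirichlet moments
\[
\E\prod_yD_{xy}^{k_y}=\frac{\prod_y(\eps c_{xy})_{k_y}}{(\alpha_x)_{\sum_yk_y}} .
\]
A moment that involves two different pieces is therefore $O(\eps^2)$, while for $k\ge1$
\[
\E D_{xy}^k=\eps c_{xy}\frac{(k-1)!}{(\alpha_x)_k}+O(\eps^2)=\eps c_{xy}\int_0^1s^k\,m_x(ds)+O(\eps^2).
\]
Comparing with \eqref{A}, we find $\cC_\eps=I+\eps\cA+O(\eps^2)$ on the finite-dimensional space of power series modulo terms of degree above any fixed bound. Hence
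\begin{equation}\label{trotter}
(\cC_{t/n})^nG_\mu\longrightarrow G_{\mu_t}\qquad\text{coefficientwise as }n\to\infty .
\end{equation}
By Theorem \ref{gws}, the functions on the left are Bose stable on every $\Omega_\delta$. By Lemma \ref{basic}, so is the limit.
\end{proof}

Since $\mu_t$ has exponential moments, \eqref{trotter} also shows that the outputs of these circuits converge to $\mu_t$ in distribution.

\section{Correlation inequalities in the harmonic process}\label{corr}

The first two results hold for every Bose stable measure. By Theorem \ref{main}, they apply at all times to the harmonic process started from any such measure.

We begin with an observation. Suppose that each coordinate of $u$ lies in the open upper half-plane or in $(-\infty,1/\tb)$. Then $u\in\Omega_\delta^V$ for all small $\delta$. Every point of the open upper half-plane also belongs to $\Omega_\delta$ for small $\delta$. So \eqref{disc} gives
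\begin{equation}\label{pick}
\partial_x\log G_\mu(u)=\frac{\alpha_x}{\zeta_x-u_x},\qquad\text{where }\im\zeta_x\le0\text{ or }\zeta_x=\infty .
\end{equation}
Also, $G_\mu$ is positive on $(-\infty,1/\tb)^V$, since it is real and zero-free there.

\begin{theorem}\label{field}
Let $\mu\in\cB(\alpha,\tb)$. For all $x,y\in V$ and $u,u'\in(-\infty,1/\tb)^V$,
\[
\partial_x\partial_y\log G_\mu(u)\ge0,\qquad G_\mu(u\vee u')\,G_\mu(u\wedge u')\ge G_\mu(u)\,G_\mu(u').
\]
\end{theorem}
\begin{proof}
The function $\partial_x\log G_\mu$ is real at $u$. By \eqref{pick}, it has non-negative imaginary part at $u+i\eps\delta_y$. Dividing by $\eps$ and letting $\eps\downarrow0$ gives the first inequality. The second follows by integration.
\end{proof}

The first inequality says that $\eta_x$ and $\eta_y$ remain non-negatively correlated when $\mu$ is tilted by any external field of either sign, in the range $u<1/\tb$. For particles, the choice $u=-1_A$, $u'=-1_{A'}$ in the second one shows that $A\mapsto\log\mu(\eta\equiv0\text{ on }A)$ is supermodular.

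\begin{theorem}\label{thorin}
Let $\mu\in\cB(\alpha,\tb)$, and let $f:V\to[0,1]$ have support $A$. There is a positive measure $\rho$ on $(0,\tb]$, of mass at most $\alpha(A)$, such that
\begin{equation}\label{ggc}
G_\mu(\lambda f)=\exp\Big(-\int\log(1-\lambda s)\,\rho(ds)\Big),\qquad\lambda\in\C\setminus[1/\tb,\infty).
\end{equation}
Let $Y=\sum_xf_x\eta_x$, where $f=1_A$ in the particle case. Then $Y$ is infinitely divisible. If $\sigma^2=\Var Y>0$ and $Z$ is a standard normal variable, then
\begin{equation}\label{be}
\sup_{y\in\R}\Big|\mu\Big(\frac{Y-\E Y}{\sigma}\le y\Big)-\pee(Z\le y)\Big|\le\frac{1+2\tb}{\sigma}.
\end{equation}
\end{theorem}
\begin{proof}
Let $\psi(\lambda)=\frac{d}{d\lambda}\log G_\mu(\lambda f)$. For $\im\lambda>0$, \eqref{pick} gives
\[
\psi(\lambda)=\sum_{x\in A}\frac{\alpha_x}{\zeta_x/f_x-\lambda},\qquad\text{so}\qquad\im\psi\ge0,\quad|\psi|\le\frac{\alpha(A)}{\im\lambda}.
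\]
By Nevanlinna's theorem, $\psi(\lambda)=\int(r-\lambda)^{-1}M(dr)$ for a positive measure $M$ of mass at most $\alpha(A)$. Since $\psi$ is holomorphic and real on $(-\infty,1/\tb)$, the measure $M$ is supported on $[1/\tb,\infty)$. Integrating in $\lambda$ and putting $s=1/r$ gives \eqref{ggc}.

The left side of \eqref{ggc} is $\E(1+\lambda)^Y$ for particles and $\E e^{\lambda Y}$ for energies. So $Y$ is a limit of sums of independent negative binomial, respectively Gamma, variables. Replacing $\rho$ by $\rho/n$ writes $Y$ as a sum of $n$ independent copies of a variable $Y_n\ge0$. The variance and the third cumulant $\kappa_3$ of $Y$ are
\[
\int s(1+s)\,d\rho,\quad\int s(1+s)(1+2s)\,d\rho\qquad\text{and}\qquad\int s^2\,d\rho,\quad2\int s^3\,d\rho
\]
in the two cases. In both, $\kappa_3\le(1+2\tb)\sigma^2$. Moreover
\[
n\,\E|Y_n-\E Y_n|^3\le n\big(\E Y_n^3+(\E Y_n)^3\big)\longrightarrow\kappa_3 .
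\]
The Berry--Esseen theorem, whose constant is less than $1$, gives \eqref{be}.
\end{proof}

The laws in \eqref{ggc} are the generalized negative binomial and generalized Gamma convolutions \cite{bond}. They replace the sums of independent Bernoulli variables found for the SEP. For particles $\Var Y\ge\E Y$, so the central limit theorem holds as soon as the mean diverges.

For local stationary initial measures we also have the analogues of negative association and of Andjel's inequality. This part is elementary, and is close to Harris' argument \cite{harris}. Recall that a measure is {\em associated} if bounded increasing functions have non-negative covariance.

\begin{proposition}\label{assoc}
Let $\mu$ be obtained from $\nu_\theta$ by a circuit, or by running the harmonic process for a time $t$. Then $\mu$ is associated, and
\begin{equation}\label{andj}
K_\mu(\xi+\xi')\ge K_\mu(\xi)\,K_\mu(\xi')\qquad\text{for all }\xi,\xi'\in\N^V.
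\end{equation}
\end{proposition}
\begin{proof}
For a circuit, we show by induction that the hidden temperatures $\Theta$ are associated. Only merging needs an argument. Given the old temperatures, just one coordinate of the new vector is random, so two increasing functions of it have non-negative conditional covariance. Their conditional expectations are increasing functions of the old temperatures. Both terms in the formula for the total covariance are thus non-negative.

Since $K_\mu(\xi)=\E\prod_x\Theta_x^{\xi_x}$, we get \eqref{andj}. The measure $\nu_\Theta$ is a product and is stochastically increasing in $\Theta$, so the same argument shows that $\mu$ is associated. Both properties pass to the limit \eqref{trotter}; for association see \cite{epw}.
\end{proof}

\section{Correlation inequalities in the KMP model}\label{kmpsec}

In the KMP model each edge $\{x,y\}$ carries a Poisson clock. When it rings, the total content of $x$ and $y$ is redistributed according to a ${\rm Beta}(\alpha_x,\alpha_y)$ variable. The original model \cite{kmp} has all spins equal to $1$. A site may also be refreshed, at the rings of a further clock, from a reservoir of temperature at most $\tb$.

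\begin{proposition}
Let $\mu_t^\tau$ be the law of the KMP model at time $t$, conditionally on the ring times $\tau$ of all clocks.
\begin{enumerate}
\item If the initial measure is in $\cB(\alpha,\tb)$, then so is $\mu_t^\tau$, and Theorems \ref{field} and \ref{thorin} apply to it.
\item If the initial measure is $\nu_\theta$, then $\mu_t^\tau$ is associated and satisfies \eqref{andj}. In particular $K_{\mu_t^\tau}(\sum_i\delta_{x_i})\ge\prod_iK_{\mu_t^\tau}(\delta_{x_i})$.
\item Without the conditioning, the last inequality can fail, even for two sites.
\end{enumerate}
\end{proposition}
\begin{proof}
An update of an edge is a merging followed by a splitting. A refreshment is a deletion followed by an insertion. Given $\tau$, the evolution is therefore a circuit, and Theorem \ref{gws} and Proposition \ref{assoc} give the first two claims.

For the third, take two sites of spin $1$, a clock of rate $1$ and $\theta=(1,0)$. With probability $p=e^{-t}$ we have $\Theta=(1,0)$ at time $t$. Otherwise $\Theta=(B,B)$ with $B$ uniform. Hence
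\[
\Cov(\eta_1,\eta_2)=\frac{1-p}3-\frac{1+p}2\cdot\frac{1-p}2=\frac{(1-p)(1-3p)}{12},
\]
which is negative for $0<t<\log3$.
\end{proof}

This answers the question in the last remark of \cite{grv}. The redistribution rule of the KMP model preserves positive correlations in a strong form, and only the randomness of the clocks can destroy them.

\section{The inclusion process and other models with duality}\label{uniq}

Consider a Markov chain on $\N^2$ that conserves $\eta_1+\eta_2$, with arbitrary rates $r(\eta,\eta')$. Its generator acts on polynomials by
\[
Lz^\eta=\sum_{\eta'}r(\eta,\eta')(z^{\eta'}-z^\eta).
\]
We call the chain {\em admissible} if it is reversible for the weights $w_1(\eta_1)w_2(\eta_2)$ and {\em consistent}. Consistency means that $L$ commutes with $\partial/\partial z_1+\partial/\partial z_2$, that is, with the removal of a random particle. These are the two properties behind the self-duality of the SIP \cite{cgr}. The SIP, the particle KMP model and the harmonic process on one edge are admissible, and so are their positive linear combinations.

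\begin{theorem}\label{unique}
Let $V=\{1,2,3,4\}$, with arbitrary spins. Let an admissible chain act on the sites $1,2$, leaving $3,4$ unchanged. It preserves $\cB(\alpha,\tb)$ for every $\tb$ if and only if it is the harmonic process \eqref{gen} with $c_{12}=c_{21}\ge0$.

In particular, the ${\rm SIP}(m)$ does not preserve Bose stability for any $m>0$.
\end{theorem}
\begin{proof}
Sufficiency is Theorem \ref{main}. For necessity take $\tb=1/2$.

The semigroup $P_t=e^{tL}$ preserves degrees and is consistent. So it commutes with all substitutions $z_j\mapsto c z_j+c'$, applied to both variables at once. In particular it acts on monomials in $u=z-1$ by the same stochastic matrix as on monomials in $z$. Let $\cW$ be the Banach algebra of real power series in $(u_1,u_2)$ with absolutely summable coefficients. Then
\[
\Lambda_tf=(P_tf)(1,-1)
\]
is a linear functional on $\cW$ with $\|\Lambda_t\|=\Lambda_t1=1$. Let $G$ be the generating function of a measure in $\cB(\alpha,1/2)$. Applying Theorem \ref{field} at time $t$, at the point $(1,-1,0,0)$, we obtain
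\begin{equation}\label{test}
\partial_3\partial_4\log\Lambda_t\big[G(\cdot,\cdot,u_3,u_4)\big]\ge0\qquad\text{at }u_3=u_4=0 .
\end{equation}
We apply this to two families of measures.

{\em Step 1: $\Lambda_t$ is given by a probability measure.} Put $\kappa=\min_x\alpha_x$, $R=3\max(1,2/\kappa)$ and $r_0=1/(8(R+2))$. Let
\[
q(u_1,u_2)=\sum_{k=1}^d\frac{e_k}{1-a_ku_1-b_ku_2},\qquad e_k\in\R,\quad a_k,b_k\in[0,r_0].
\]
Define $P$ as in Lemma \ref{det}, with
\[
A_1={\rm diag}(a_k),\qquad A_2={\rm diag}(b_k),\qquad A_3=\tau\,\mathbf 1\mathbf 1^T,\qquad A_4=\tau\,ee^T,
\]
where $\mathbf 1=(1,\dots,1)^T$ and $\tau>0$ is so small that all $\|A_x\|\le r_0$. Expanding the determinant in the two rank-one terms gives
\begin{equation}\label{sq}
-\partial_3\partial_4\log P=\tau^2q^2\qquad\text{at }u_3=u_4=0.
\end{equation}
For $0<\eps d\le\kappa/2$, the function
\[
G^\eps=P^{-\eps}\prod_x(1-u_x/2)^{-(\alpha_x-\eps d)}
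\]
is Bose stable on every $\Omega_\delta$ with spins $\alpha$, by Lemma \ref{det}.

We check that $G^\eps$ generates a probability measure for small $\eps$. The product over $x$ generates negative binomial weights $\nu$, which satisfy $\nu(\eta-\delta_x)\le R\,\nu(\eta)$. The polynomial $P$ has no zeros for $\max_x|u_x|\le R+2$. So $P^{-\eps}=1+\sum_\xi h_\eps(\xi)z^\xi$ with $\sum_\xi|h_\eps(\xi)|R^{|\xi|}\to0$ as $\eps\to0$. Once this sum is below $1$, all coefficients of $G^\eps$ in $z$ are positive. They sum to $G^\eps(0)=1$.

Let $g=(1-u_1/2)^{-\alpha_1}(1-u_2/2)^{-\alpha_2}$. By reversibility $P_tg=g$, so $\Lambda_tg>0$. By \eqref{sq}, the left side of \eqref{test} for $G^\eps$ is
\[
\eps\,\tau^2\,\Lambda_t(gq^2)/\Lambda_tg+O(\eps^2).
\]
Hence $\Lambda_t(gq^2)\ge0$. The functions $q$ are dense in $\cW$, since difference quotients in $(a_k,b_k)$ at $0$ approximate every monomial. Also $g^{1/2}$ is invertible in $\cW$. It follows that $\Lambda_t(f^2)\ge0$ for all $f\in\cW$.

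So $(k,l)\mapsto\Lambda_t(u_1^ku_2^l)$ is a bounded positive definite function on the semigroup $\N^2$. Every such function is the moment sequence of a positive measure on $[-1,1]^2$ (\cite{bcr}, Chapter 4). Thus $\Lambda_tf=\int f\,d\Pi_t$ for a probability measure $\Pi_t$ on $[-1,1]^2$.

{\em Step 2: the two sites emit particles independently.} For small $a>0$ take
\[
G=(1-a(u_1+u_3))^{-\kappa}(1-a(u_2+u_4))^{-\kappa}.
\]
This generates a product of two negative multinomial laws, and is Bose stable by Lemma \ref{det}. The left side of \eqref{test} is now the covariance of $\kappa a/(1-au_1)$ and $\kappa a/(1-au_2)$ under $\Pi_t$ tilted by $G(\cdot,\cdot,0,0)$. This equals $\kappa^2a^4\big(\Cov_{\Pi_t}(u_1,u_2)+O(a)\big)$. Hence $\Cov_{\Pi_t}(u_1,u_2)\ge0$.

The variables $X=1-u_1$ and $Y=1+u_2$ are non-negative under $\Pi_t$, and their means are $O(t)$. Therefore
\[
0\le\Lambda_t(XY)\le\Lambda_t(X)\,\Lambda_t(Y)=O(t^2).
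\]
It follows that $\Lambda_t(XYf)=O(t^2)$, and so $L(XYf)(1,-1)=0$, for every polynomial $f$. For polynomials $f_1(u_1)$ and $f_2(u_2)$ this gives
\[
L(f_1f_2)=f_2\,Lf_1+f_1\,Lf_2
\]
at the point $(1,-1)$. By affine invariance the identity holds everywhere. Take $f_1=u_1^n$ and $f_2=u_2^{n'}$. We conclude that $k$ particles leave the site $x$ at a rate $r_x(k,\eta_x)$ which does not depend on the other site.

{\em Step 3: the rates.} Detailed balance now reads
\[
\frac{w_1(n)\,r_1(k,n)}{w_1(n-k)}=\frac{w_2(n'+k)\,r_2(k,n'+k)}{w_2(n')}\qquad(n\ge k,\ n'\ge0).
\]
Both sides must equal a number $s_k$ that depends only on $k$. For $n\ge2$, consistency gives $(\partial_1+\partial_2)Lu_1^n=nLu_1^{n-1}$. Comparing the coefficients of $u_2^{n-1}$ yields
\[
r_1(n-1,n)+n\,r_1(n,n)=n\,r_1(n-1,n-1).
\]
After multiplication by $w_1(n)$ this is $\alpha_1s_{n-1}+ns_n=(\alpha_1+n-1)s_{n-1}$. Hence $s_k=s_1/k$, and the rates are those of \eqref{gen}.
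\end{proof}

\section{The boundary driven harmonic process}\label{bdry}

\subsection{Bose stability of the steady state}

We attach to each site $x$ a reservoir with coupling $\gamma_x\ge0$ and temperature $\theta_x^*\in(0,\tb]$, as in \cite{fgk,ffg}. It removes a fraction $s$ of the content of $x$ at rate $\gamma_xm_x(ds)$. It inserts $k$ particles at rate $\gamma_xk^{-1}(\theta_x^*/(1+\theta_x^*))^k$, or an energy $y$ at rate $\gamma_xy^{-1}e^{-y/\theta^*_x}dy$. This adds to $\cA G(u)$ the term
\begin{equation}\label{res}
\sum_x\gamma_x\Big\{\int_0^1\big[G(u+s(0-u_x)\delta_x)-G(u)\big]m_x(ds)-\log(1-\theta_x^*u_x)\,G(u)\Big\}.
\end{equation}

\begin{theorem}\label{ness}
Theorem \ref{main} and Proposition \ref{assoc} hold for the boundary driven harmonic process. If the rates $c$ are irreducible and some $\gamma_x>0$, then the non-equilibrium steady state belongs to $\cB(\alpha,\tb)$, is associated, and satisfies \eqref{andj}.
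\end{theorem}
\begin{proof}
Modify the circuit $\cC_\eps$ as follows. Split off from $x$ one more piece, of spin $\eps\gamma_x$, and delete it. Insert a site of the same spin and of temperature $\theta_x^*$, and merge it with $x$. The deletion adds a term $D_{x*}(0-u_x)$ to $\tilde u_x$, and the insertion multiplies by $(1-\theta_x^*u_x)^{-\eps\gamma_x}$. To first order in $\eps$ this gives \eqref{res}. Terms of high degree still do not affect those of lower degree. So \eqref{trotter} holds, and the first claim follows as before.

Now start from the empty configuration, whose law is $\nu_0$. By \eqref{disc}, the laws $\mu_t$ have uniformly bounded exponential moments. The particle process is irreducible and non-explosive, so it is positive recurrent. Thus $\mu_t$ converges, with all moments, to the unique stationary measure. The energy version has the same generating functions, so it converges too, and its limit is the steady state. Lemma \ref{basic} completes the proof.
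\end{proof}

Theorems \ref{field} and \ref{thorin} therefore hold in the steady state of every network. By \eqref{ggc}, along any sequence of networks and test functions $f$, every limit point of the pressure $\alpha(V)^{-1}\log G(\lambda f)$ is analytic on $\lambda<1/\tb$.

\subsection{Statistics of the current}

Consider the particle version, with or without reservoirs, and a partition $V=V_1\cup V_2$. Suppose that the initial measure is local stationary, and that on $V_j$ the initial temperatures and the reservoir temperatures all equal $\theta_j>0$. Let $Q_t$ be the net number of particles that jump from $V_1$ to $V_2$ up to time $t$. This covers both step initial conditions and transport between two reservoirs. Put
\[
\omega(z)=\theta_1(1+\theta_2)(z-1)+\theta_2(1+\theta_1)(z^{-1}-1).
\]
The reduction to a single parameter of this kind is familiar for the SEP \cite{ddr,dg}. The point of the next theorem is that the measure $\rho_t$ is positive.

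\begin{theorem}\label{current}
There is a finite positive measure $\rho_t$ on $[0,1]$, not depending on $\theta_1,\theta_2$, such that
\begin{equation}\label{levitov}
\E\,z^{Q_t}=\exp\Big(-\int\log\big(1-s\,\omega(z)\big)\,\rho_t(ds)\Big),\qquad\frac{\theta_2}{1+\theta_2}<z<\frac{1+\theta_1}{\theta_1}.
\end{equation}
\end{theorem}
\begin{proof}
We first prove the formula for the circuit $(\cC_{t/n})^n$. Keep the deleted pieces as extra output sites, and regard the inserted pieces as extra input sites. The circuit then only splits and merges. Let $I_j$ and $O_j$ be the input and output sites that belong to $V_j$ or to its reservoirs, so that $\alpha(I_2)=\alpha(O_2)$. Let $Q^{(n)}$ be the final number of particles in $O_2$ minus the initial number in $I_2$.

Take $z$ near $1$, and put $\kappa=1+\theta_2(1-1/z)$ and $\theta_2'=\theta_2/(\kappa z)$. Weighting an input site $x\in I_2$ by $z^{-\eta_x}$ turns its generating function into
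\[
\Big(1-\theta_2\Big(\frac{1+u_x}{z}-1\Big)\Big)^{-\alpha_x}=\kappa^{-\alpha_x}(1-\theta_2'u_x)^{-\alpha_x}.
\]
Let $h$ be the hidden temperatures produced by the input temperatures $1$ on $I_1$ and $0$ on $I_2$. Hidden temperatures are convex combinations of the inputs. So the inputs $\theta_1,\theta_2'$ produce $\Theta=\theta_2'+(\theta_1-\theta_2')h$. A direct computation gives $1-(z-1)\Theta_y=\kappa^{-1}(1-\omega(z)h_y)$. The powers of $\kappa$ cancel, and
\[
\E\,z^{Q^{(n)}}=\kappa^{-\alpha(I_2)}\,\E\prod_{y\in O_2}\big(1-(z-1)\Theta_y\big)^{-\alpha_y}=\E\prod_{y\in O_2}\big(1-\omega(z)h_y\big)^{-\alpha_y}.
\]
The right side is $G_\mu(\omega(z)1_{O_2})$, where $\mu$ is the output of the circuit for the input temperatures $1$ and $0$. By Theorems \ref{gws} and \ref{thorin} with $\tb=1$, it has the form \eqref{levitov}. The measure $\rho^{(n)}$ in this formula does not depend on $\theta_1,\theta_2$, and its mass is at most $\alpha(V_2)+t\sum_{x\in V_2}\gamma_x$.

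To pass to the limit, put $z=1+v$. Let $J_t$ be the net number of particles absorbed by the reservoirs of $V_2$, minus the initial number in $V_2$, so that $Q_t=J_t+\sum_{x\in V_2}\eta_x(t)$. Consider $\E[z^{J_t}\prod_x(1+u_x)^{\eta_x(t)}]$ as a power series in $(u,v)$. It solves the equation given by \eqref{A} and \eqref{res}, with two changes for $x\in V_2$: the point $0$ is replaced by $v$, and $u_x$ in the logarithm is replaced by $(1+u_x)/z-1$. The corresponding series for the circuit is obtained by the same changes in $\cC_\eps$. The proof of \eqref{trotter} applies unchanged, and shows that all moments of $Q^{(n)}$ converge to those of $Q_t$.

Taking a weak limit point $\rho_t$ of $\rho^{(n)}$ proves \eqref{levitov} near $z=1$. The stated interval is the set of $z>0$ where $\omega(z)<1$, and the right side is analytic there. A Laplace transform of a positive measure is singular at the real ends of its domain of convergence, so the identity extends to the whole interval.
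\end{proof}

Each function $1/(1-s\omega(z))$ generates a difference of two independent geometric variables. So $Q_t$ is infinitely divisible, and has the law of the current through independent bosonic channels whose transmission coefficients $s$ have intensity $\rho_t$. From \eqref{levitov},
\[
\Var Q_t=(\theta_1+\theta_2+2\theta_1\theta_2)\int s\,\rho_t(ds)+(\theta_1-\theta_2)^2\int s^2\,\rho_t(ds).
\]
Fix $\theta_1,\theta_2$, and take any sequence of networks and times with $\Var Q_t>0$. The measures $s\rho_t(ds)/\Var Q_t$ then have bounded mass. Hence the functions $\log\E z^{Q_t}/\Var Q_t$ are precompact, and all their limit points are analytic on the whole interval in \eqref{levitov}. In this sense there is no dynamical phase transition, in any geometry. In particular each cumulant of $Q_t$ is $O(\Var Q_t)$, so the central limit theorem holds whenever the variance diverges.

\begin{remark}
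\begin{enumerate}
\item Marginals of Bose stable measures are Bose stable, and the class is closed under limits by Lemma \ref{basic}. Theorems \ref{field} and \ref{thorin} therefore hold for the finite-dimensional marginals of any infinite-volume limit of the measures considered here.
\item Theorem \ref{unique} shows that the SIP does not preserve the whole class $\cB(\alpha,\tb)$. We do not know whether its law stays Bose stable for the particular initial measures $\nu_\theta$.
\item For the steady state of the homogeneous KMP chain, averaged over the clocks, the two-point function is known to be positive \cite{bgl}. The results of Section \ref{kmpsec} do not decide whether the higher correlation inequalities hold for that measure.
\end{enumerate}
\end{remark}

\end{document}
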